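\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ph}{\pi_{\mathrm h}}
\newcommand{\pp}{\pi_{\mathrm p}}
\newcommand{\Ah}{A_{\mathrm h}}
\newcommand{\Bh}{B_{\mathrm h}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ran}{Ran}

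\begin{document}

\title[Systems without the Shizuta--Kawashima condition]{Global existence and time-asymptotic decomposition for 1D hyperbolic-parabolic systems without the Shizuta--Kawashima condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study 1D hyperbolic-parabolic systems, possibly with relaxation, in which any number of characteristic fields violate the Shizuta--Kawashima condition. Under constant multiplicity assumptions, we prove that all small data have global smooth solutions if and only if the undamped fields are weakly linearly degenerate. The solution then converges in $L^1(\R)$ to a sum of exact traveling waves and diffusion waves. The result applies to planar magnetohydrodynamics without shear viscosity and resistivity. In the proof we subtract the local part of the higher-order diffusion waves, which makes every interaction except the Burgers self-interaction integrable in space-time.
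\end{abstract}

\maketitle

\section{Introduction}
The system
\begin{equation}\label{eq:system}
\begin{dcases}
U_t+F(U)_x=(V(U)U_x)_x+Q(U), & x\in\R,\ t>0,\\
U(x,0)=U_0(x), & x\in\R
\end{dcases}
\end{equation}
is the general model of a dissipative medium in one space dimension. Here $U\in\R^N$ is the state and $F$ is the flux. The matrix $V$ accounts for viscosity and heat conduction, and $Q$ accounts for relaxation. Both are usually degenerate, and either may vanish. We take $U=0$ to be an equilibrium and write $A=DF(0)$, $V_0=V(0)$, and $B=-DQ(0)$.

Our aim is to decide when all small perturbations of $U=0$ stay smooth, and to describe them for large time. The classical theory assumes the condition of Shizuta and Kawashima~\cite{SK85}:
\begin{equation}\label{eq:SK}
\text{no eigenvector of $A$ lies in $\ker V_0\cap\ker B$.}
\end{equation}
Under~\eqref{eq:SK}, small solutions are global and approach a sum of \textit{diffusion waves}, that is, self-similar solutions of Burgers equations. See~\cite{Kawashima83,Kawashima87,LZ97} for viscous systems and~\cite{HN03,Yong04,BHN07} for relaxation systems.

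Many physical systems have \textit{undamped} fields, for which~\eqref{eq:SK} fails. If such a field is genuinely nonlinear, one expects shocks. On the other hand, global existence holds for a viscous gas without heat conduction~\cite{LZ99} and for a gas in thermal nonequilibrium~\cite{Zeng99}, where the only undamped field is the linearly degenerate entropy wave. This raises the question of whether linear degeneracy can replace~\eqref{eq:SK} in a general system. It has mostly been discussed for $V=0$; see~\cite{LR06,MN10,BZ11,Ruggeri26}.

The difficulty is that an undamped wave does not decay. Whatever acts on it must therefore be integrable in time along its characteristics, and must leave behind a wave that is integrable in space. But a diffusion wave $\theta$ acts on the other families through $\partial_x\theta^2$, whose $L^1(\R)$-norm is of order $1/t$. For the entropy wave this can be circumvented, since in Lagrangian coordinates its speed is constant and the entropy has its own equation. No such reduction is available for general fields, or for several undamped fields with different speeds such as the two Alfv\'en waves.

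We answer the question for systems with constant multiplicities. Small solutions are global exactly when each undamped speed is constant along its own wave curves through $U=0$ (Theorem~\ref{thm:main1}). Every small solution then splits into exact traveling waves and diffusion waves (Theorem~\ref{thm:main2}). The number of undamped fields is arbitrary, they may interact with each other, and they may share their speed with a diffusion wave.

The starting point of the proof is Koike's analysis of \textit{higher-order diffusion waves}~\cite{Koike22}. The first of them is the response of the $i$-th family to the forcing $-\partial_x(\theta_k^2/2)$ by another family. By~\cite[Lemma~3.1]{Koike22}, it is the sum of a local part $(\lambda_k-\lambda_i)^{-1}\theta_k^2/2$, which travels with $\theta_k$, and a part of size $t^{-3/2}$ away from the $i$-th characteristic. The cancellation comes from writing $(\lambda_i-\lambda_k)\partial_x$ as the difference of two convection-diffusion operators, a device of Liu and Zeng~\cite{LZ97}. What matters for us is that $t^{-3/2}$ is integrable. We build the local parts, together with the exact traveling waves, into a change of the dependent variable. All remaining interactions, apart from the Burgers term, are then dominated by one function in $L^1(\R\times(0,\infty))$. The Burgers term is summed by a series, as the self-interaction is in~\cite{Koike22}.

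We finish with some comments on related works. Mascia and Natalini~\cite{MN10} proved global existence for a class of relaxation systems with linearly degenerate undamped directions. Liu and Qu~\cite{LQ12} treated hyperbolic systems made of a strictly dissipative part and a weakly linearly degenerate part. Qu and Wang~\cite{QW18} treated multidimensional balance laws with exactly one undamped family. Particular models are studied in~\cite{BN22,BCG26}. We know of no published general theorem for viscous systems without~\eqref{eq:SK}. The expansion of~\cite{Koike22} has recently been sharpened~\cite{LWSX26} and a kinetic analogue has been obtained~\cite{CWW26}, in settings where all fields are damped.

For $V=0$ and $Q=0$, our criterion is the weak linear degeneracy of Li, Zhou, and Kong~\cite{LZK94}, and convergence to traveling waves is due to Kong and Yang~\cite{KY03}. From that theory we borrow normalized coordinates and John's wave decomposition~\cite{John74}. We also use transversal interaction estimates in the spirit of~\cite{BB05,Zhou04} and damping estimates in the spirit of~\cite{MZ04,Barlin26}.

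Section~\ref{sec:results} contains the results and Section~\ref{sec:proof} their proofs. Two convolution lemmas are proved in the appendix.

\section{Main results}\label{sec:results}
We first describe the class of systems and the waves that appear in the theorems. The maps $F$, $V$, and $Q$ are smooth near $0$, with $F(0)=Q(0)=0$. All conditions are imposed only near $0$.

\subsection{Assumptions}
The first two assumptions concern the type of the system.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item For some inner product on $\R^N$, the matrices $A$ and $V_0$ are symmetric, $V_0\geq0$, and $\langle Br,r\rangle\geq c|Br|^2$ for all $r$, where $c>0$. Moreover, $Q(U)\in\Ran B$ for all $U$.
\item There is a smooth change of variables $U\mapsto(\eta,\sigma)$ such that $\ker V(U)=\ker D\sigma(U)$ and the equation for $\eta$ has the form
\begin{equation}\label{eq:eta}
\eta_t+\Ah(U)\eta_x=g_{\mathrm h}(U,\sigma_x).
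\end{equation}
The matrix $\Ah(U)$ is diagonalizable, and its distinct eigenvalues $a_l(U)$ are real and have constant multiplicities.
\end{enumerate}
Condition (H1) holds for systems with a dissipative convex entropy in the sense of~\cite{Kawashima83,Yong04}; the inner product is given by the Hessian of the entropy. Condition (H2) is the usual normal form~\cite{KS88}, with constant multiplicities added. If $V=0$, then $\eta=U$ and $\Ah=DF$.

We write $\pi_X$ for the orthogonal projection onto a subspace $X$, and set
\[
P=\pi_{\ker B},\qquad \ph=\pi_{\ker V_0},\qquad \pp=I-\ph.
\]
By (H2), $\ker D\sigma(0)=\ker V_0$ and $\ker D\eta(0)=\Ran V_0$. So we may normalize $\eta=\ph U+O(|U|^2)\in\ker V_0$ and $\sigma=\pp U+O(|U|^2)\in\Ran V_0$. Then $\Ah(0)$ is the restriction of $\ph A$ to $\ker V_0$. Since $B+B^T\geq0$, we have $\ker B=\ker B^T=(\Ran B)^\perp$. The symbols $B^{-1}$ and $V_0^{-1}$ denote the inverses on $\Ran B$ and $\Ran V_0$.

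The set of equilibria $\cE=\{Q=0\}$ is a graph $\{\mathcal M(u):u\in\ker B\}$ with $P\mathcal M(u)=u$, and it is tangent to $\ker B$ at $0$. The equilibrium flux is $f=PF\circ\mathcal M$. If $Q=0$, then every state is an equilibrium and $f=F$. Let $\lambda_1,\dots,\lambda_n$ be the distinct eigenvalues of the symmetric map $Df(0)=PA|_{\ker B}$, let $E_k$ be the eigenspaces, and let $P_k=\pi_{E_k}$. We split $E_k$ into its undamped and damped parts:
\[
W_k=\ker(A-\lambda_k)\cap\ker V_0\cap\ker B,\qquad Z_k=E_k\cap W_k^\perp .
\]
Set $\cJ=\{k:W_k\neq0\}$. Condition~\eqref{eq:SK} says that $\cJ$ is empty.

For $k\in\cJ$, one of the eigenvalues $a_l$ satisfies $a_l(0)=\lambda_k$. We call it $\Lambda_k(U)$. For $U\in\cE$ put
\begin{align*}
W_k(U)&=\ker(DF(U)-\Lambda_k(U))\cap\ker V(U)\cap T_U\cE,\\
E_k(U)&=\{r\in T_U\cE: P(DF(U)-\Lambda_k(U))r=0\}.
\end{align*}
Then $W_k(U)\subset E_k(U)$, and these spaces reduce to $W_k$ and $E_k$ at $U=0$. Our last assumption is the following.
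\begin{enumerate}[label=(H\arabic*),leftmargin=*,start=3]
\item For $k\in\cJ$, the dimensions of $W_k(U)$ and $E_k(U)$ are constant on $\cE$.
\end{enumerate}
We say that the undamped fields are \textit{weakly linearly degenerate} if
\begin{equation}\label{eq:WLD}\tag{WLD}
\parbox{0.78\textwidth}{for each $k\in\cJ$, the speed $\Lambda_k$ is constant near $0$ on every curve in $\cE$ that passes through $0$ and is everywhere tangent to $W_k(U)$.}
\end{equation}

\subsection{Traveling waves and diffusion waves}
Define symmetric bilinear maps by
\[
b_k(r,r')=\tfrac12P_kD^2f(0)[P_kr,P_kr']\quad(k\notin\cJ),\qquad b_k=0\quad(k\in\cJ).
\]
The next proposition provides the manifolds on which the waves take their values.

\begin{prop}\label{prop:gamma}
Assume \textup{(H1)--(H3)} and~\eqref{eq:WLD}. For each $k$ there is a smooth map $\gamma_k$ from a neighborhood of $0$ in $E_k$ into $\cE$ such that $\gamma_k(y)=y+O(|y|^2)$,
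\begin{equation}\label{eq:gamma1}
P\{F(\gamma_k(y))-\lambda_k\gamma_k(y)\}=b_k(y,y)+O(|y|^3),
\end{equation}
and, for all $p\in W_k$,
\begin{equation}\label{eq:gamma2}
\{DF(\gamma_k(y))-\lambda_k\}D\gamma_k(y)p=0,\qquad V(\gamma_k(y))D\gamma_k(y)p=0.
\end{equation}
\end{prop}

By~\eqref{eq:gamma2}, the \textit{traveling wave}
\begin{equation}\label{eq:tw}
U(x,t)=\gamma_k\bigl(\bar y+w(x-\lambda_kt)\bigr)
\end{equation}
solves the equation in~\eqref{eq:system} for every small constant $\bar y\in E_k$ and every small $C^2$ function $w$ with values in $W_k$.

Next, $A-\lambda_k$ maps $Z_k$ into $\Ran B$, so we can define
\begin{equation}\label{eq:nu}
\nu_k=\pi_{Z_k}\{V_0+(A-\lambda_k)B^{-1}(A-\lambda_k)\}\pi_{Z_k}.
\end{equation}
If $r\in Z_k$ and $\langle\nu_kr,r\rangle\leq0$, then $V_0r=(A-\lambda_k)r=0$ by (H1), and hence $r=0$. For small $M_k\in Z_k$, the \textit{diffusion wave} of mass $M_k$ is the $Z_k$-valued solution of
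\begin{equation}\label{eq:theta}
\partial_t\theta_k+\lambda_k\partial_x\theta_k+\partial_xb_k(\theta_k,\theta_k)=\nu_k\partial_x^2\theta_k
\end{equation}
whose initial value is $M_k$ times the Dirac mass at $0$; cf.~\cite{Chern91,LZ97}. More precisely, let $\Gamma_k$ be the kernel with Fourier transform $e^{-t(i\lambda_k\xi+\xi^2\nu_k)}\pi_{Z_k}$. The equation
\begin{equation}\label{eq:theta_int}
\theta_k(t)=\Gamma_k(t)M_k-\int_0^t\partial_x\Gamma_k(t-s)*b_k(\theta_k,\theta_k)(s)\,ds
\end{equation}
is solved by contraction in a ball of radius $C|M_k|$ for the norm $\sup_{t>0}(\|\cdot\|_{L^1}+t^{1/2}\|\cdot\|_{L^\infty})$. By uniqueness, $t^{1/2}\theta_k$ is a function of $(x-\lambda_kt)/t^{1/2}$.

\subsection{Global existence and time-asymptotic decomposition}
We can now state the criterion.

\begin{thm}\label{thm:main1}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
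\item If~\eqref{eq:WLD} holds, there are $\epsilon_0,C>0$ with the following property. If $\epsilon\coloneqq\|U_0\|_{W^{5,1}}\leq\epsilon_0$, then~\eqref{eq:system} has a unique solution $U\in C([0,\infty);H^4(\R))$, and
\[
\sup_{t\geq0}\bigl(\|U(t)\|_{W^{2,1}}+\|U(t)\|_{C^{2,1/2}}\bigr)\leq C\epsilon .
\]
\item If~\eqref{eq:WLD} fails, there are data in $C_c^\infty(\R)$, arbitrarily small in any given Sobolev norm, for which $\|U_x(t)\|_{L^\infty}$ blows up in finite time.
\end{enumerate}
\end{thm}

The global solutions have the following asymptotic behavior.

\begin{thm}\label{thm:main2}
In the setting of Theorem~\ref{thm:main1}\textup{(a)}, with $\epsilon_0$ small enough, there are functions $w_k^\infty\in L^1\cap C^{2,1/2}(\R;W_k)$ and masses $M_k\in Z_k$, all of size $O(\epsilon)$, such that the profiles $\phi_k=\gamma_k(w_k^\infty)$ and the diffusion waves $\theta_k$ of mass $M_k$ satisfy
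\begin{gather}
\lim_{t\to\infty}\Bigl\|U(t)-\sum_{k\in\cJ}\phi_k(\cdot-\lambda_kt)\Bigr\|_{W^{2,\infty}}=0,\label{eq:asym1}\\
\lim_{t\to\infty}\Bigl\|U(t)-\sum_{k\in\cJ}\phi_k(\cdot-\lambda_kt)-\sum_{k=1}^n\theta_k(t)\Bigr\|_{L^1}=0.\label{eq:asym2}
\end{gather}
\end{thm}

As an application, consider planar magnetohydrodynamics in Lagrangian coordinates, with no shear viscosity and no resistivity:
\begin{equation}\label{eq:MHD}
\begin{dcases}
\tau_t-u_x=0,\qquad u_t+(p+|\bm b|^2/2)_x=(\nu u_x/\tau)_x,\\
\bm w_t-h\bm b_x=0,\qquad(\tau\bm b)_t-h\bm w_x=0,\\
E_t+\{(p+|\bm b|^2/2)u-h\,\bm b\cdot\bm w\}_x=\{(\nu uu_x+\kappa\vartheta_x)/\tau\}_x.
\end{dcases}
\end{equation}
Here $\tau$ is the specific volume, $\vartheta$ the temperature, $(u,\bm w)\in\R\times\R^2$ the velocity, and $(h,\bm b)$ the magnetic field, with $h$ constant. The pressure is $p=R\vartheta/\tau$ and the energy is $E=c_v\vartheta+(u^2+|\bm w|^2+\tau|\bm b|^2)/2$.

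\begin{cor}\label{cor:MHD}
Let $\nu,\kappa\geq0$, $\nu+\kappa>0$, and $h\neq0$. Then Theorems~\ref{thm:main1}\textup{(a)} and~\ref{thm:main2} apply to perturbations of any constant state of~\eqref{eq:MHD} with $\tau,\vartheta>0$ and $\bm b\neq0$. The traveling waves are the two Alfv\'en waves and, if $\kappa=0$, the entropy wave.
\end{cor}

\begin{proof}
The negative physical entropy is strictly convex in the conserved variables. Its Hessian symmetrizes $DF$ and turns $V$ into the symmetric form $\nu(\tau\vartheta)^{-1}du^2+\kappa(\tau\vartheta^2)^{-1}d\vartheta^2$. This gives (H1).

For (H2) we distinguish three cases. If $\nu,\kappa>0$, take $\sigma=(u,\vartheta)$ and $\eta=(\tau,\bm w,\tau\bm b)$. If $\kappa=0$, take $\sigma=u$ and $\eta=(\tau,\bm w,\tau\bm b,E-u^2/2)$. In both cases $\Ah$ is diagonalizable with eigenvalues $0$ and $\pm h\tau^{-1/2}$. If $\nu=0$, take $\sigma=\vartheta$ and $\eta=(\tau,u,\bm w,\tau\bm b)$. Then $\Ah$ is the matrix of isothermal ideal magnetohydrodynamics, which is strictly hyperbolic for $h\bm b\neq0$.

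The full ideal system is also strictly hyperbolic for $h\bm b\neq0$. Its four magnetoacoustic eigenvectors change both $u$ and $\vartheta$. The entropy eigenvector changes $\vartheta$ but not $u$, and the two Alfv\'en eigenvectors change neither. This holds at every state, so (H3) follows. The Alfv\'en and entropy fields are linearly degenerate.
\end{proof}

\begin{rem}\label{rem:example}
The assumption on $\dim E_k(U)$ in (H3) cannot be omitted. The system
\[
w_t+(zw^2/2)_x=0,\qquad z_t=z_{xx}
\]
satisfies~\eqref{eq:WLD} and all the other assumptions. Let $w_0(0)=0$, $w_0'(0)<0$, and $0\not\equiv z_0\geq0$. Then $w(0,t)=0$, and $p(t)=w_x(0,t)$ solves $p'=-z(0,t)p^2$. Since $\int_0^\infty z(0,t)\,dt=\infty$, the solution blows up however small the data are.
\end{rem}

\begin{rem}
The proofs of Theorems~\ref{thm:main1}(a) and~\ref{thm:main2} use (H3) and~\eqref{eq:WLD} only through the conclusion of Proposition~\ref{prop:gamma}. We do not classify the systems for which (H3) fails, and we do not obtain rates in~\eqref{eq:asym1} and~\eqref{eq:asym2}.
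\end{rem}

\section{Proof}\label{sec:proof}
We use the following majorants, extended by zero to $t<0$:
\begin{equation}\label{eq:psi}
\psi_{k,j}(x,t)=\frac{(t+1)^{(1-j)/2}}{(x-\lambda_kt)^2+t+1},\qquad
\varphi_k(x,t)=\frac{|x-\lambda_kt|+1}{[(x-\lambda_kt)^2+t+1]^{3/2}}.
\end{equation}
They satisfy $\psi_{k,2}\lesssim\varphi_k\lesssim\psi_{k,1}$. A translation of $x$ by $h$ changes each of them by a factor at most $C(1+|h|)^4$. The symbol $*$ denotes convolution in $x$, and $\star$ denotes convolution in $(x,t)$. Constants depend only on the system.

\subsection{Construction of the waves and blow-up}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Let $k\notin\cJ$. Then~\eqref{eq:gamma2} is empty, and we set
\begin{equation}\label{eq:corrector}
\gamma_k(y)=\mathcal M\Bigl(y+\sum_{i\neq k}\frac{P_iD^2f(0)[y,y]}{2(\lambda_k-\lambda_i)}\Bigr).
\end{equation}
For $y=\theta_k$, the sum consists of the local parts of the higher-order diffusion waves described in the introduction. The map $Df(0)-\lambda_k$ sends it to $-\frac12\sum_{i\neq k}P_iD^2f(0)[y,y]$. Hence Taylor's formula gives~\eqref{eq:gamma1}.

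For $k\in\cJ$ we follow Boillat's argument~\cite{Boillat72}. By (H3), $E_k(U)$ and $W_k(U)$ are smooth distributions on $\cE$. Let $X$ and $Y$ be sections of $E_k(U)$. Differentiate $P(DF-\Lambda_k)Y=0$ along $X$, exchange $X$ and $Y$, and subtract. Since $D^2F$ is symmetric,
\begin{equation}\label{eq:bracket}
P(DF-\Lambda_k)[X,Y]=P\{(X\Lambda_k)Y-(Y\Lambda_k)X\}.
\end{equation}
The spaces $P(DF-\Lambda_k)T_U\cE$ and $PE_k(U)$ have constant dimensions and are orthogonal at $U=0$. So they intersect trivially, and both sides of~\eqref{eq:bracket} vanish. Thus $E_k(U)$ is integrable. If its dimension is at least two, we also get $X\Lambda_k=0$ for every section $X$. If its dimension is one, then $E_k(U)=W_k(U)$ and~\eqref{eq:WLD} applies. In both cases $\Lambda_k=\lambda_k$ on the leaf $\Sigma_k$ through $0$. Consequently $P(F(U)-\lambda_kU)=0$ on $\Sigma_k$.

If $X$ and $Y$ are sections of $W_k(U)$ over $\Sigma_k$, then~\eqref{eq:bracket} holds without $P$, and its right-hand side is zero. Also $[X,Y]\sigma=0$, because $X\sigma=Y\sigma=0$. Hence $W_k(U)$ is integrable on $\Sigma_k$. By the Frobenius theorem, $\Sigma_k$ has a parametrization $\gamma_k(y)=y+O(|y|^2)$ with $D\gamma_k(y)W_k=W_k(\gamma_k(y))$. It satisfies~\eqref{eq:gamma1} and~\eqref{eq:gamma2}.
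\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}\textup{(b)}]
By the argument just given, \eqref{eq:WLD} can fail only for a field with $\dim W_k=1$. Let $\gamma(s)$ be its integral curve with $\gamma(0)=0$. Then $a(s)=\Lambda_k(\gamma(s))$ is not constant on any neighborhood of $0$. If $s_t+a(s)s_x=0$, then $U=\gamma(s)$ solves~\eqref{eq:system}, since $Q(U)=0$ and $V(U)U_x=0$. Take $s(x,0)=\epsilon\chi(x)$, where $\chi\in C_c^\infty(\R)$ has range $[-1,1]$. The function $a(s(x,0))$ is not constant and has the same value at $\pm\infty$. So its derivative is negative somewhere, and $s_x$ blows up in finite time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}(a)}
We decompose the solution into undamped waves $w_k$, low-frequency waves $z_k$, and a remainder $v$. We then define a quantity $\delta(T)$ that controls them and their interactions on $[0,T]$. The goal is to prove
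\begin{equation}\label{eq:goal}
\delta(T)\leq C(\epsilon+\delta(T)^2)
\end{equation}
whenever $\epsilon+\delta(T)$ is small, with constants independent of $T$.

\subsubsection{Pointwise estimates of Green's function}
Let $W=\bigoplus_kW_k$ and $Z=W^\perp=\bigoplus_kZ_k\oplus\Ran B$. The projection $\pi_Z$ commutes with $A$, $B$, and $V_0$. Let $S_l(U)$ be the eigenprojections of $\Ah(U)$, extended by zero on $\Ran V_0$, and write $S_l=S_l(0)$. The $S_l$ are orthogonal projections commuting with $\pi_Z$. Put
\[
\Bh=\ph(B+AV_0^{-1}\pp A)\ph,\qquad R_l=\sum_{l'\neq l}\frac{S_l\Bh S_{l'}}{a_l(0)-a_{l'}(0)}.
\]
If $r\in S_lZ$ and $\langle\Bh r,r\rangle\leq0$, then $Br=0$ and $\pp Ar=0$. So $r$ is in $W$ and must vanish. Therefore
\begin{equation}\label{eq:Bh}
\langle\Bh r,r\rangle\geq c|r|^2\qquad(r\in S_lZ).
\end{equation}
The symbol of the linearized system is $\cL(\xi)=B+i\xi A+\xi^2V_0$. The next lemma is a rough version of the estimates in~\cite{LZ97,Zeng99,BHN07}. We include a proof because we need it under (H1), and with the majorant $\varphi_k$.

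\begin{lem}\label{lem:Green}
There are a decomposition $e^{-t\cL(\xi)}\pi_Z=\sum_k\widehat G_k(\xi,t)+\widehat H(\xi,t)$, kernels $G_k'$, Schwartz functions $K_k$, and constant matrices $C_k$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $|\partial_x^jG_k|+|\partial_x^jG_k'|\lesssim\psi_{k,j}$ for each $j\geq0$, and $|\partial_xG_k|+|\partial_xG_k'|\lesssim\varphi_k$.
\item $G_k(I-P_k)=\partial_xG_k'$ and $(I-P_k)G_k=K_k*\partial_xG_k$.
\item The $L^1(\R)$-norms of $G_k-\Gamma_k$, $t^{1/2}\partial_x(G_k-\Gamma_k)$, and $G_k'-\Gamma_kC_k$ tend to $0$ as $t\to\infty$.
\item $H(t)$ is a measure of total variation at most $Ce^{-ct}$.
\end{enumerate}
\end{lem}

\begin{proof}
We work on the complexification of $Z$ and extend all spectral projections by zero on $W$.

\textit{Low frequencies.} The eigenvalue $0$ of $\cL(0)=B$ is semisimple, with eigenspace $\bigoplus_kZ_k$. By the reduction process of analytic perturbation theory~\cite[Section~II.2.3]{Kato}, its total projection splits into analytic projections $\Pi_k(\xi)$ such that $\Pi_k(0)=\pi_{Z_k}$ and
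\[
\cL(\xi)\Pi_k(\xi)=\Pi_k(\xi)\cL(\xi)=i\lambda_k\xi\,\Pi_k(\xi)+\xi^2\nu_k(\xi),
\]
with $\nu_k(\xi)$ analytic. For $r\in Z_k$, write $\Pi_k(\xi)r=r+i\xi r_1+O(\xi^2)$. The terms of order $\xi$ and $\xi^2$ give
\[
Br_1=-(A-\lambda_k)r,\qquad\nu_k(0)r=\pi_{Z_k}\{V_0r-(A-\lambda_k)r_1\}.
\]
Since $\pi_{Z_k}(A-\lambda_k)P=0$, the matrix $\nu_k(0)$ is~\eqref{eq:nu}.

Let $\chi$ be an even cutoff with small support, equal to $1$ near $0$. Set
\[
\widehat G_k=\chi e^{-t\cL}\Pi_k,\qquad \widehat{G_k'}=\widehat G_k\,C_k(\xi),\qquad C_k(\xi)=(i\xi)^{-1}\Pi_k(\xi)(I-P_k),
\]
and $C_k=C_k(0)$. These kernels are real. Both $\Pi_k(I-P_k)$ and $(I-P_k)\Pi_k$ vanish at $\xi=0$, which gives (ii).

Both symbols have the form $e^{-i\lambda_k\xi t}h(\xi,t\xi^2)$, with $h(\xi,\tau)$ compactly supported in $\xi$. Write $e^{-\tau\nu_k(\xi)}\Pi_k(\xi)$ as a resolvent integral over a fixed contour in the right half-plane. This shows that $h$ and its derivatives are $O(e^{-c\tau})$. Estimating the Fourier integral directly, and again after two integrations by parts, we obtain the bound by $\psi_{k,j}$. At $x=\lambda_kt$, only the odd part of $h$ in $\xi$ contributes to the first derivative of the kernel, and that part is $O(|\xi|e^{-c\tau})$. So this derivative is $O((t+1)^{-3/2})$ there. Together with the bounds for $j=1,2$, this gives the bound by $\varphi_k$. Finally, (iii) follows by rescaling $\xi$ and $x-\lambda_kt$ by $t^{1/2}$ and using dominated convergence, first in $\xi$ and then in $x$.

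\textit{Bounded frequencies.} If $\cL(\xi)r=\zeta r$ with $\xi\in\R$ and $|r|=1$, then $\operatorname{Re}\zeta\geq c(|Br|^2+\xi^2|V_0r|^2)$. For $\xi\neq0$ this is positive, as otherwise $r$ would be an eigenvector of $A$ in $\ker B\cap\ker V_0$. Hence $\widehat H$ and $\partial_\xi\widehat H$ are $O(e^{-ct})$ on bounded sets of $\xi$.

\textit{High frequencies.} Let $|\xi|$ be large and $|\operatorname{Im}\xi|$ small. The matrix $\xi^{-2}\cL(\xi)$ is a small perturbation of $V_0$. So it has invariant subspaces that are graphs over $\ph Z$ and $\Ran V_0$. The first is given by $\pp r=-i\xi^{-1}V_0^{-1}\pp A\ph r+O(\xi^{-2})\ph r$. Thus a matrix $I+O(\xi^{-1})$ conjugates $\cL(\xi)$ to
\[
\{i\xi\Ah(0)+\Bh+O(\xi^{-1})\}\oplus\{\xi^2V_0+O(\xi)\}.
\]
A further conjugation by $I+(i\xi)^{-1}\sum_lR_l$ replaces $\Bh$ by $\sum_lS_l\Bh S_l$. Define
\[
\widehat H_0(\xi,t)=\sum_le^{-t(i\xi a_l(0)+S_l\Bh S_l)}S_l\pi_Z+e^{-t(1+\xi^2V_0)}\pp .
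\]
By~\eqref{eq:Bh} and Duhamel's formula, $\widehat H-\widehat H_0=O(e^{-ct}/|\xi|)$. By Cauchy's estimate, its $\xi$-derivative obeys the same bound for large real $\xi$. Hence
\[
\|H-H_0\|_{L^1}\lesssim\|\widehat H-\widehat H_0\|_{H^1}\lesssim e^{-ct}.
\]
Since $H_0$ consists of exponentially damped Dirac masses and heat kernels, (iv) follows.
\end{proof}

\subsubsection{Decomposition of the solution}
By (H2), we can write $V(U)U_x=\beta(U)\sigma_x$. So~\eqref{eq:system} consists of the symmetrizable hyperbolic system~\eqref{eq:eta} and a strongly parabolic system for $\sigma$. The lower-order terms are at most quadratic in first derivatives. By the standard local theory~\cite{VH72,Kawashima83}, there is a unique local solution in $C([0,T];H^4)$. It continues as long as it is small in $L^\infty$ and bounded in $H^4$.

While $\|U\|_{W^{2,\infty}}+\|\sigma\|_{W^{3,\infty}}$ is small, the usual energy estimate gives
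\begin{equation}\label{eq:local}
\|\rho U(t)\|_{H^4}\leq Ce^{Ct}\|\rho U_0\|_{H^4}\qquad\text{for }\rho=1\text{ and }\rho=\operatorname{sech}(x-j),\ j\in\mathbb Z.
\end{equation}
Indeed, differentiate four times and integrate by parts once in the equation for $\sigma$. Each product that arises has at most one factor not controlled by the assumed bounds, and $\partial_x^5\sigma$ is absorbed by the dissipation. Summing~\eqref{eq:local} over $j$ gives
\begin{equation}\label{eq:local2}
\sum_j\sup_{t\leq T}\|U(t)\|_{H^4(j-1,j+1)}\leq Ce^{CT}\epsilon.
\end{equation}

Introduce new coordinates $y$ by
\[
U=\Phi(y)\coloneqq\sum_k\gamma_k(P_ky)+(I-P)y,
\]
and let $y_0=\Phi^{-1}(U_0)$. We have $D\Phi(0)=I$, and $D\Phi(y)$ is the identity on $\Ran B$. Hence
\begin{equation}\label{eq:y}
y_t+Ay_x+By-V_0y_{xx}=\cN\coloneqq\cN_1(y,y_x)+\cN_2,
\end{equation}
where
\begin{align*}
\cN_1(y,p)&=Q(\Phi(y))+By+Ap-D\Phi(y)^{-1}D(F\circ\Phi)(y)p,\\
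\cN_2&=D\Phi(y)^{-1}(V(U)U_x)_x-V_0y_{xx}.
\end{align*}
We decompose $y=\sum_k(w_k+z_k)+v$, with $w_k=\pi_{W_k}y$ and
\begin{equation}\label{eq:Duhamel}
\begin{aligned}
z_k(t)&=G_k(0)*y(t)=G_k(t)*y_0+\int_0^tG_k(t-s)*\cN(s)\,ds,\\
v(t)&=H(0)*y(t)=H(t)*y_0+\int_0^tH(s)*\cN(t-s)\,ds.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:Green}(ii), the function $z_k^\perp\coloneqq(I-P_k)z_k$ equals $K_k*\partial_xz_k$.

We measure functions on unit cells:
\[
|g|_*(x,t)=\sup_{(t-1)_+\leq s\leq t}\|g(\cdot,s)\|_{C^{1/2}[x-1,x+1]},\qquad[g]=|g|_*+|g_x|_*+|g_{xx}|_*.
\]
For functions of $(x,t)$, the notation $g=O(h)$ means $|g|_*\leq Ch$ in the rest of this subsection. We have $|gg'|_*\lesssim|g|_*|g'|_*$, and smooth functions of bounded quantities are bounded in $|\cdot|_*$. For every $\alpha>0$,
\begin{equation}\label{eq:interp}
|g_x|_*\leq\alpha|g_{xx}|_*+C_\alpha|g|_*,\qquad\sup_x|g|_*(x,t)\lesssim\int_\R|g|_*(x,t)\,dx.
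\end{equation}
The second inequality follows by covering a cell by three overlapping cells and averaging over their position.

Now define
\begin{gather*}
m_k=[w_k]+[z_k],\qquad m_0=[v]+|\sigma_{xxx}|_*,\qquad m=m_0+\sum_km_k,\\
d_k=|z_k^\perp|_*+|\partial_xz_k|_*+|\partial_x^2z_k|_*,\\
\omega(t)=\sup_x\Bigl\{m_0+\sum_k\bigl(|\partial_x^2z_k|_*+|\partial_xz_k^\perp|_*+[z_k]d_k\bigr)\Bigr\}.
\end{gather*}
Sums over $i$ and $k$ always run from $1$ to $n$. The \textit{interaction density} is
\begin{equation}\label{eq:I}
\cI=\sum_{i\neq k}m_im_k+\sum_k([w_k]+d_k)d_k+\omega m,
\end{equation}
and the quantity in~\eqref{eq:goal} is
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta(T)={}&\sup_{t\leq T}\|m(t)\|_{L^1}+\int_0^T\omega\,dt+\Bigl(\int_0^T\!\!\int_\R\cI\,dxdt\Bigr)^{1/2}\\
&+\sum_{k\in\cJ}\sup_x\int_0^T\Bigl(d_k+\sum_{i\neq k}m_i\Bigr)(x+\lambda_kt,t)\,dt.
\end{aligned}
\end{equation}
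By~\eqref{eq:local2} and $H^4\subset C^{3,1/2}$, it is finite and continuous in $T$, and $\delta(0)\lesssim\epsilon$.

Fix $T$, write $\delta=\delta(T)$ and $\epsilon_1=\epsilon+\delta^2$, and assume that $\epsilon+\delta$ is small. Put
\[
\|h\|_\cX=\sup_{t\leq T}\|h(t)\|_{L^1}+\int_0^T\|h(t)\|_{L^\infty}\,dt,\qquad\tn g=\bigl\||g|_*\bigr\|_\cX .
\]
By~\eqref{eq:interp}, we have $m+\omega\lesssim\delta$ and $\|\cI(t)\|_{L^1}\lesssim\delta^2$. Using~\eqref{eq:interp} once more, we see that
\begin{equation}\label{eq:OI}
g=O(\cI)\quad\Longrightarrow\quad\tn g\lesssim\delta^2.
\end{equation}

\subsubsection{Structure of the nonlinear terms}
All nonlinear terms below are functions of
\[
Y=(y,y_x,y_{xx},\sigma_{xxx}).
\]
They are smooth in $y$ and polynomial in the other entries. In the new coordinates, the traveling wave~\eqref{eq:tw} reads $y=\bar y+w(x-\lambda_kt)$, and $\sigma$ is constant on it. The values of $Y$ on these solutions fill a neighborhood of $0$ in the linear space
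\[
\mathcal T_k=E_k\times W_k\times W_k\times\{0\}.
\]
We call $g(Y)$ a \textit{null form} if $g(0)=0$, $Dg(0)=0$, and $g$ vanishes on every $\mathcal T_k$. A null form is \textit{strong} if each of its monomials contains at least two $x$-derivatives in total. By~\eqref{eq:gamma2}, $\cN_1$ is a null form and $\cN_2$ is a strong null form. For a function $u$, we write $\mathsf ju=(u,u_x,u_{xx},0)$.

\begin{lem}\label{lem:null}
If $g$ is a null form, then
\[
g(Y)=\sum_kg(\mathsf jz_k)+O(\cI),\qquad g(\mathsf jz_k)=O([z_k]d_k).
\]
If $g$ is strong, then $g(Y)=O(\cI)$.
\end{lem}

\begin{proof}
Write $Y=Y_0+\sum_kY_k$, where $Y_k=\mathsf jw_k+\mathsf jz_k$ and $Y_0=O(m_0)$. Apply repeatedly the identity
\[
g(X+X')-g(X)-g(X')=\int_0^1\!\!\int_0^1D^2g(sX+s'X')[X,X']\,dsds'.
\]
Since $g(Y_0)=O(m_0^2)$ and $m_0\leq\omega$, we get $g(Y)=\sum_kg(Y_k)+O(\cI)$.

Let $\Pi$ be the orthogonal projection onto $\mathcal T_k^\perp$. Then
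\begin{equation}\label{eq:factor}
g(X)=g_k(X)\Pi X,\qquad g_k(X)=\int_0^1Dg(X-s\Pi X)\,ds,\qquad g_k(0)=0.
\end{equation}
We have $\Pi Y_k=\Pi\,\mathsf jz_k=O(d_k)$. Hence $g(Y_k)-g(\mathsf jz_k)=O([w_k]d_k)$ and $g(\mathsf jz_k)=O([z_k]d_k)$. If $g$ is strong, then $g(\mathsf jz_k)=O(d_k^2+[z_k]|\partial_x^2z_k|_*)=O(\cI)$.
\end{proof}

The next lemma is where the correction~\eqref{eq:corrector} is used.

\begin{lem}\label{lem:N}
Let $X=\sum_k\cN_1(z_k,\partial_xz_k)$. Then
\[
\cN=X+O(\cI),\qquad\partial_xX=O(\cI),\qquad P_kX=-\partial_xb_k(z_k,z_k)+O(\cI).
\]
In particular, $(\partial_t+\lambda_k\partial_x)w_k=O(\cI)$.
\end{lem}

\begin{proof}
The first relation follows from Lemma~\ref{lem:null}. Differentiating~\eqref{eq:factor} for $g=\cN_1$, which depends only on $(y,y_x)$, gives
\[
\partial_x\cN_1(z_k,\partial_xz_k)=O\bigl(d_k^2+[z_k](|\partial_xz_k^\perp|_*+|\partial_x^2z_k|_*)\bigr)=O(\cI).
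\]

Since $PQ=0$ and $PB=0$, the function $P\cN_1(y,p)$ is linear in $p$, with a coefficient that vanishes at $y=0$. If $y,p\in E_k$, then $PAp=\lambda_kp$, and therefore
\[
P\cN_1(y,p)=-PD\Phi(y)^{-1}D(F\circ\gamma_k-\lambda_k\gamma_k)(y)p.
\]
We have $PD\Phi^{-1}=PD\Phi^{-1}P$, because $D\Phi$ is the identity on $\Ran B$. By~\eqref{eq:gamma1}, the right-hand side is thus $-2b_k(y,p)+c(y)p$, where $c$ is smooth and vanishes to second order at $0$. Apply this with $(y,p)=(P_kz_k,P_k\partial_xz_k)$. We obtain
\[
P\cN_1(z_k,\partial_xz_k)=-\partial_xb_k(z_k,z_k)+O\bigl(d_k^2+[z_k]|\partial_xz_k^\perp|_*+[z_k]^2d_k\bigr).
\]
The error is $O(\cI)$, and $b_k$ takes values in $E_k$. This proves the third relation. The last statement follows by applying $\pi_{W_k}$ to~\eqref{eq:y}, since $b_k=0$ for $k\in\cJ$.
\end{proof}

For the highest derivatives we need the true characteristics. We regard $a_l$, $S_l(\cdot)$, $\eta$, and $\sigma$ as functions of $y$. Let $J(y)$ be the Jacobian of $y\mapsto\eta+\sigma$, and set
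\[
\cD_l=\partial_t+a_l(y)\partial_x,\qquad L_l(y)=S_lJ(y)^{-1}S_l(y)J(y),\qquad q_l=L_l(y)y_{xx}.
\]

\begin{lem}\label{lem:John}
We have $\Lambda_k=\lambda_k$ on $E_k$ for $k\in\cJ$, and
\begin{equation}\label{eq:John}
q_l=S_ly_{xx}+O(\cI),\qquad\cD_lq_l=-S_lA\sigma_{xxx}-S_lBy_{xx}+O(\cI).
\end{equation}
Moreover, the following are null forms:
\begin{equation}\label{eq:nulls}
\begin{gathered}
y_{xt}+Ay_{xx}+By_x-V_0\sigma_{xxx},\\
\sigma_x-\pp y_x,\qquad\sigma_{xx}-\pp y_{xx},\qquad\sigma_{xt}-\pp y_{xt}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Second derivatives enter~\eqref{eq:system} only through $\beta(U)\sigma_{xx}$. So $y_t$ and $y_{xt}$ are functions of $Y$. The expressions~\eqref{eq:nulls} have no linear part, and they vanish on the traveling waves. Hence they are null forms.

Let $y\in E_k$ and $p\in W_k$. Inserting a traveling wave into~\eqref{eq:eta}, we see that $J(y)p\in\ker V_0$ and $\Ah J(y)p=\lambda_kJ(y)p$. It follows that $\Lambda_k(y)=\lambda_k$ for $k\in\cJ$, and that $L_l(y)p=S_lp$. Thus $q_l-S_ly_{xx}$ is a strong null form.

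Next,~\eqref{eq:eta} gives
\[
L_l(y)\cD_ly=S_lJ(y)^{-1}S_l(y)g_{\mathrm h}(U,\sigma_x).
\]
The linear part of the right-hand side is $-S_lA\sigma_x-S_lBy$. Differentiate twice in $x$. The only term that is not a function of $Y$ is $L_l\cD_ly_{xx}=\cD_lq_l-(\cD_lL_l)y_{xx}$. Hence $\cD_lq_l+S_lA\sigma_{xxx}+S_lBy_{xx}$ is a function of $Y$ with no linear part, and each of its monomials contains at least two $x$-derivatives. On a traveling wave we have $q_l=S_lw''(x-\lambda_kt)$, and either $S_lw''=0$ or $a_l=\lambda_k$. So this function vanishes on $\mathcal T_k$ and is a strong null form. Lemma~\ref{lem:null} now gives~\eqref{eq:John}.
\end{proof}

\subsubsection{Estimates of the low-frequency waves}
Let $\mu$ be the sum of the measure $|y_0|\,dx$ on $\{t=0\}$ and the measure $\cI\,dxdt$ on $\R\times[0,T]$. Its mass is at most $C\epsilon_1$.

\begin{lem}\label{lem:z}
We have
\begin{equation}\label{eq:z1}
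[z_k]\lesssim\psi_{k,0}\star\mu,\qquad d_k\lesssim\psi_{k,1}\star\mu,\qquad\text{and}\qquad d_k\lesssim\varphi_k\star\mu\quad\text{if }k\in\cJ.
\end{equation}
Moreover,
\begin{equation}\label{eq:z2}
\|[z_k]d_k\|_\cX+\tn{\partial_x^2z_k}+\tn{\partial_x^3z_k}+\tn{\partial_xz_k^\perp}+\tn{\partial_x\partial_tz_k}\lesssim\epsilon_1,
\end{equation}
and $\tn{g(Y)}\lesssim\epsilon_1$ for each null form $g$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Green}(ii), $G_k*X=G_k*P_kX+G_k'*\partial_xX$. Hence~\eqref{eq:Duhamel} and Lemma~\ref{lem:N} give
\begin{equation}\label{eq:z_int}
\begin{gathered}
z_k(t)=\ell_k(t)-\int_0^t\partial_xG_k(t-s)*b_k(z_k,z_k)(s)\,ds,\\
\ell_k=G_k\star(\alpha_k\mu)+G_k'\star(\alpha_k'\mu),
\end{gathered}
\end{equation}
with densities $|\alpha_k|+|\alpha_k'|\leq C$. Lemma~\ref{lem:series} yields $|\partial_x^jz_k|\lesssim\psi_{k,j}\star\mu$ for $j\leq4$. If $k\in\cJ$, then $z_k=\ell_k$, so that also $|\partial_xz_k|\lesssim\varphi_k\star\mu$. Up to constants, the majorants~\eqref{eq:psi} are preserved by convolution with $|K_k|$ and by taking suprema over our cells. This proves~\eqref{eq:z1}, as well as
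\[
|\partial_x^2z_k|_*+|\partial_x^3z_k|_*+|\partial_xz_k^\perp|_*\lesssim\psi_{k,2}\star\mu .
\]
Lemma~\ref{lem:conv}(i) and H\"older's inequality in time bound the first four terms of~\eqref{eq:z2}. The bound for null forms then follows from Lemma~\ref{lem:null} and~\eqref{eq:OI}. The last term of~\eqref{eq:z2} is handled by the identity
\[
\partial_x\partial_tz_k=-A\partial_x^2z_k-B\partial_xz_k^\perp+V_0\partial_x^3z_k+\partial_xG_k(0)*\cN.\qedhere
\]
\end{proof}

\subsubsection{Estimates of the remainder}

\begin{lem}\label{lem:v}
We have $\|m_0\|_\cX\lesssim\epsilon_1$.
\end{lem}

\begin{proof}
Use~\eqref{eq:Duhamel}, and write $H(t)*y_0=\int_t^\infty H(s)*(B+A\partial_x-V_0\partial_x^2)y_0\,ds$. Lemmas~\ref{lem:Green}(iv) and~\ref{lem:z} give
\begin{equation}\label{eq:v0}
\tn v\lesssim\epsilon+\tn\cN\lesssim\epsilon_1.
\end{equation}

To estimate the derivatives, set $\zeta=\sigma_x-\pp\sum_k\partial_xz_k$ and
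\[
\varrho=\epsilon_1+\tn{v_x}+\tn{\zeta_x}.
\]
We write $g\approx g'$ if $\tn{g-g'}\lesssim\varrho$. Recall that $\pp w_k=0$. By~\eqref{eq:nulls} and Lemma~\ref{lem:z},
\begin{equation}\label{eq:zeta0}
\tn\zeta\lesssim\epsilon_1+\tn{v_x},\qquad\pp v_{xx}\approx0,\qquad\sigma_{xxx}\approx\zeta_{xx},\qquad\zeta_t\approx\pp v_{xt}.
\end{equation}
Applying $\pi_Z$ to the first expression in~\eqref{eq:nulls} gives $v_{xt}\approx-A\ph v_{xx}+V_0\zeta_{xx}$. Thus
\begin{equation}\label{eq:split}
\zeta_t-V_0\zeta_{xx}\approx-\pp A\ph v_{xx},\qquad\ph v_{xt}\approx-\Ah(0)\ph v_{xx}.
\end{equation}

\textit{The parabolic part.} On time intervals of length at most $2$, the heat equation satisfies the Schauder estimate
\[
\sup_t\|u_{xx}\|_{C^{1/2}(\R)}\lesssim\|u(0)\|_{C^{2,1/2}(\R)}+\sup_t\|u_t-u_{xx}\|_{C^{1/2}(\R)}.
\]
Diagonalize $V_0$ on its range. Apply this estimate to $\zeta$ times a cutoff that equals $1$ on the cell at $(x,t)$ and is supported in $[x-2,x+2]\times(t-2,t]$. The commutator contains only $\zeta$ and $\zeta_x$, and the initial value enters only for $t\leq2$. Taking the $\cX$-norm, we get
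\begin{equation}\label{eq:parabolic}
\tn{\zeta_{xx}}\lesssim\varrho+\tn{v_{xx}}.
\end{equation}

\textit{The hyperbolic part.} Define the $S_lZ$-valued function
\[
\zeta_l=\pi_Zq_l+S_lAV_0^{-1}\zeta+R_lv_x.
\]
Then $\zeta_l\approx S_lv_{xx}$. Note that $\tn{(a_l(y)-a_l(0))v_{xx}}\lesssim\delta^2$. So~\eqref{eq:John} and~\eqref{eq:split} give
\begin{align*}
\cD_l\pi_Zq_l&\approx-S_lA\zeta_{xx}-S_lB\ph v_{xx},\\
\cD_lS_lAV_0^{-1}\zeta&\approx S_lA\zeta_{xx}-S_lAV_0^{-1}\pp A\ph v_{xx},\\
\cD_lR_lv_x&\approx R_l(a_l(0)-\Ah(0))\ph v_{xx}=S_l\Bh(I-S_l)v_{xx}.
\end{align*}
Adding these, we find that $g_l\coloneqq\cD_l\zeta_l+S_l\Bh\zeta_l$ satisfies $\tn{g_l}\lesssim\varrho$.

We integrate this equation along the characteristics of $\cD_l$. Over a time $s$, their flow moves points by at most $Cs$ and has Lipschitz constant at most $e^{C\delta s}$. By~\eqref{eq:Bh} and the smallness of $\delta$,
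\begin{align*}
|\zeta_l|_*(x,t)\lesssim{}&e^{-ct}\sum_{|j|\leq C(t+1)}|\zeta_l|_*(x+j,0)\\
&+\int_0^te^{-cs}\sum_{|j|\leq C(s+1)}|g_l|_*(x+j,t-s)\,ds.
\end{align*}
Hence $\tn{\zeta_l}\lesssim\varrho$. Since $\sum_lS_l=\ph$ and $\pp v_{xx}\approx0$, it follows that $\tn{v_{xx}}\lesssim\varrho$.

Together with~\eqref{eq:parabolic}, this shows that
\[
\tn{v_{xx}}+\tn{\zeta_{xx}}\lesssim\epsilon_1+\tn{v_x}+\tn{\zeta_x}.
\]
We apply~\eqref{eq:interp} to $\zeta$ and use~\eqref{eq:zeta0}. We then apply~\eqref{eq:interp} to $v$ and use~\eqref{eq:v0}. This absorbs the last two terms. So $v$, $v_x$, $v_{xx}$, and $\sigma_{xxx}$ all have $\tn{\cdot}$-norm at most $C\epsilon_1$.
\end{proof}

\subsubsection{Estimates of the undamped waves}

\begin{lem}\label{lem:w}
For $k\in\cJ$ there are nonnegative functions $\rho_k(x)$ and $e_k(x,t)$ such that
\[
[w_k](x,t)\lesssim\rho_k(x-\lambda_kt)+e_k(x,t),\qquad\|\rho_k\|_{L^1}+\|e_k\|_\cX\lesssim\epsilon_1.
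\]
\end{lem}

\begin{proof}
Let $l$ be the index with $a_l=\Lambda_k$, and let $q=\pi_{W_k}q_l$. We have $\pi_{W_k}S_l=\pi_{W_k}$, $\pi_{W_k}B=0$, and $\pi_{W_k}A\pp=0$. Hence Lemmas~\ref{lem:N} and~\ref{lem:John} give
\begin{equation}\label{eq:w}
(\partial_t+\lambda_k\partial_x)w_k=O(\cI),\qquad\cD_lq=O(\cI),\qquad\partial_x^2w_k-q=O(\cI).
\end{equation}

We first control the characteristics of $\cD_l$. Since $a_l=\lambda_k$ on $E_k$, the difference $a_l(y)-\lambda_k$ is a smooth multiple of $(I-P_k)y$. Therefore
\begin{equation}\label{eq:speed}
|a_l(y)-\lambda_k|_*+|\partial_xa_l(y)|_*\lesssim\omega+d_k+\sum_{i\neq k}m_i .
\end{equation}
By~\eqref{eq:delta}, the integral of the right-hand side along any line of speed $\lambda_k$ is at most $C\delta$. Follow a characteristic backward from any point, and compare it with the line of speed $\lambda_k$ through that point. As long as their distance is at most $1$, it is in fact at most $C\delta$, by~\eqref{eq:speed}. So the distance never reaches $1$. It follows that the integral of $|\partial_xa_l(y)|$ along the characteristic is at most $C\delta$, and that the flow has Lipschitz constant at most $2$.

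Now set
\[
\rho_k(x)=\sum_{|j|\leq|\lambda_k|+3}\Bigl\{[y](x+j,0)+\int_0^T\cI(x+j+\lambda_kt,t)\,dt\Bigr\}.
\]
Then $\|\rho_k\|_{L^1}\lesssim\epsilon_1$. Integrate the first equation in~\eqref{eq:w} along lines and the second along characteristics. This gives $|w_k|_*+|q|_*\lesssim\rho_k(x-\lambda_kt)$. The lemma follows from~\eqref{eq:interp} and~\eqref{eq:OI}, with $e_k=|\partial_x^2w_k-q|_*$.
\end{proof}

\subsubsection{Final step}
Put $\rho_k=0$ and $e_k=0$ for $k\notin\cJ$, and let
\[
\Psi_k(x,t)=\rho_k(x-\lambda_kt)+(\psi_{k,0}\star\mu)(x,t).
\]
By Lemmas~\ref{lem:z} and~\ref{lem:w}, we have $m_k\lesssim\Psi_k+e_k$, $d_k\lesssim\Psi_k$, and $\|\Psi_k(t)\|_{L^1}\lesssim\epsilon_1$. With~\eqref{eq:z2} and Lemma~\ref{lem:v}, this bounds the first two terms of~\eqref{eq:delta} by $C\epsilon_1$.

Next, Lemma~\ref{lem:conv}(ii) and~\eqref{eq:z1} give
\begin{equation}\label{eq:lines}
\begin{aligned}
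\sup_x\int_0^T\Psi_i(x+\lambda_kt,t)\,dt&\lesssim\epsilon_1\qquad(i\neq k),\\
\sup_x\int_0^Td_k(x+\lambda_kt,t)\,dt&\lesssim\epsilon_1\qquad(k\in\cJ).
\end{aligned}
\end{equation}
The integral of $e_i$ along any line is at most $\|e_i\|_\cX$. So the last term of~\eqref{eq:delta} is at most $C\epsilon_1$.

It remains to integrate $\cI$ over $\R\times[0,T]$. Each of the following contributions is at most $C\epsilon_1^2$.
\begin{itemize}[leftmargin=*]
\item In $\omega m$, and in every product containing some $e_k$, one factor is bounded in $L_t^1L_x^\infty$ and the other in $L_t^\infty L_x^1$.
\item For $\rho_k(x-\lambda_kt)\Psi_i$ with $i\neq k$, and for $\rho_k(x-\lambda_kt)d_k$, we integrate first along the lines of speed $\lambda_k$ and use~\eqref{eq:lines}.
\item For $(\psi_{i,0}\star\mu)(\psi_{k,0}\star\mu)$ with $i\neq k$, we use Lemma~\ref{lem:conv}(iii).
\item For $d_k^2$, we use~\eqref{eq:z1} and Lemma~\ref{lem:conv}(i).
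\end{itemize}
This proves~\eqref{eq:goal}. Since $\delta$ is continuous and $\delta(0)\lesssim\epsilon$, we conclude for small $\epsilon$ that $\delta(T)\leq C\epsilon$ on the whole interval of existence. The quantity $\delta$ controls the norms in the theorem, and also $\|\sigma\|_{W^{3,\infty}}$. By~\eqref{eq:local}, the $H^4$-norm stays finite, so the solution is global. Theorem~\ref{thm:main1} is proved.

\subsection{Proof of Theorem~\ref{thm:main2}}
The estimates above now hold with $T=\infty$ and $\epsilon_1\lesssim\epsilon$. By~\eqref{eq:z1},
\[
c_k(t)\coloneqq\sup_x[z_k](x,t)\lesssim\int_{s\leq t}(t-s+1)^{-1/2}\,d\mu(x',s).
\]
Hence
\begin{equation}\label{eq:ck}
\lim_{t\to\infty}c_k(t)=0,\qquad\sup_{t>0}\int_0^t(t-s)^{-1/2}c_k(s)\,ds\lesssim\epsilon.
\end{equation}
Lemma~\ref{lem:null} gives $\|\cN(t)\|_{L^1}\lesssim\|\cI(t)\|_{L^1}+\epsilon\sum_kc_k(t)$. The first term is integrable in time and the second tends to zero. So $\|v(t)\|_{L^1}\to0$ by~\eqref{eq:Duhamel}. By~\eqref{eq:w}, $w_k(\cdot+\lambda_kt,t)$ has a limit $w_k^\infty$ in $L^1$. These functions are bounded in $C^{2,1/2}$, so both limits also hold in $L^\infty$, and $w_k^\infty\in C^{2,1/2}$.

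Let $z=v+\sum_kz_k$, so that $\|z(t)\|_{L^\infty}\to0$. The definition of $\Phi$ gives
\[
\Bigl|U-\sum_{k\in\cJ}\gamma_k(w_k)-z\Bigr|\lesssim|y||z|,
\]
and the right-hand side tends to zero in $L^1\cap L^\infty$. This proves~\eqref{eq:asym1} in $L^\infty$, and then in $W^{2,\infty}$ by interpolation. For~\eqref{eq:asym2}, it remains to show that $\|z_k(t)-\theta_k(t)\|_{L^1}\to0$ for a suitable mass.

With the notation of~\eqref{eq:z_int}, set
\[
M_k=\pi_{Z_k}\int(\alpha_k+C_k\alpha_k')\,d\mu .
\]
A fixed space-time translate of $\Gamma_k$ differs from $\Gamma_k$ by $o(1)$ in $L^1(\R)$ as $t\to\infty$. So Lemma~\ref{lem:Green}(iii) and dominated convergence give $\|\ell_k(t)-\Gamma_k(t)M_k\|_{L^1}\to0$. Subtracting~\eqref{eq:theta_int} from~\eqref{eq:z_int}, we get
\begin{align*}
(z_k-\theta_k)(t)={}&\ell_k(t)-\Gamma_k(t)M_k-\int_0^t\partial_x(G_k-\Gamma_k)(t-s)*b_k(z_k,z_k)(s)\,ds\\
&-\int_0^t\partial_x\Gamma_k(t-s)*b_k(z_k+\theta_k,z_k-\theta_k)(s)\,ds.
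\end{align*}
The first integral tends to zero in $L^1$. Indeed, its part with $t-s\geq L$ is uniformly small for large $L$, by Lemma~\ref{lem:Green}(iii) and~\eqref{eq:ck}. The other part is at most $CL^{1/2}\sup_{s\geq t-L}c_k(s)$. Thus the bounded function $r(t)=\|z_k(t)-\theta_k(t)\|_{L^1}$ satisfies
\[
r(t)\leq o(1)+C\int_0^t(t-s)^{-1/2}\bigl(c_k(s)+\epsilon s^{-1/2}\bigr)r(s)\,ds.
\]
Any fixed bounded interval of $s$ contributes $o(1)$. By~\eqref{eq:ck}, we obtain $\limsup r\leq C\epsilon\limsup r$. Hence $r(t)\to0$ if $\epsilon$ is small, and Theorem~\ref{thm:main2} is proved.

\appendix
\section{Lemmas on convolutions involving the majorants}
In this appendix, $\mu$ is a positive measure on $\R\times[0,\infty)$ of finite mass $\|\mu\|$. We use the semigroup property of the Poisson kernel:
\begin{equation}\label{eq:Poisson}
\int_\R\frac{h_1}{(x-x_1)^2+h_1^2}\,\frac{h_2}{(x-x_2)^2+h_2^2}\,dx=\frac{\pi(h_1+h_2)}{(x_1-x_2)^2+(h_1+h_2)^2}.
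\end{equation}
In particular,
\begin{equation}\label{eq:semigroup}
\psi_{k,0}(t-s)*\psi_{k,0}(s)\lesssim\psi_{k,0}(t)\qquad(0\leq s\leq t).
\end{equation}

\begin{lem}\label{lem:conv}
Let $i\neq k$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The norms of $\psi_{k,0}\star\mu$ in $L_t^\infty(L_x^1\cap L_x^\infty)\cap L_t^3L_x^\infty$, of $\psi_{k,1}\star\mu$ in $L_t^{3/2}L_x^\infty\cap L_{t,x}^2$, and of $\psi_{k,2}\star\mu$ in $L_t^1L_x^\infty$ are at most $C\|\mu\|$.
\item $\displaystyle\sup_x\int_0^\infty\{(\psi_{i,0}+\varphi_k)\star\mu\}(x+\lambda_kt,t)\,dt\leq C\|\mu\|$.
\item $\displaystyle\int_0^\infty\!\!\int_\R(\psi_{i,0}\star\mu)(\psi_{k,0}\star\mu)\,dxdt\leq C\|\mu\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Minkowski's inequality and Fubini's theorem, it suffices to treat point masses, with bounds uniform in their positions. Part (i) follows from
\[
\|\psi_{k,j}(t)\|_{L^p}\lesssim(t+1)^{-(j+1-1/p)/2}.
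\]
For the term $\varphi_k$ in (ii), we compute
\[
\int_0^\infty\varphi_k(x+\lambda_kt,t)\,dt=\frac{2(|x|+1)}{(x^2+1)^{1/2}}\leq2\sqrt2 .
\]
By~\eqref{eq:Poisson}, the two remaining bounds reduce to
\[
\int_{t_1}^\infty\frac{h(t)\,dt}{h(t)^2+(\lambda_i-\lambda_k)^2(t-t_2)^2}\leq C,
\]
where $t_1,t_2\in\R$, $h\geq1$, and $|h(t)-h(t')|\leq2|t-t'|^{1/2}$. Put $t_0=\max(t_1,t_2)$, $h_0=h(t_0)$, and $\tau=|t-t_0|$. Then $|t-t_2|\geq\tau$, $h\leq h_0+2\tau^{1/2}$, and $h_0\leq2h+\tau$. So the integrand is at most $C(h_0+\tau^{1/2})(h_0+\tau)^{-2}$. Its integral is bounded uniformly in $h_0\geq1$.
\end{proof}

\begin{lem}\label{lem:series}
Let $b$ be a bilinear map. Let $G$ and $G'$ be kernels with $|\partial_x^jG|+|\partial_x^jG'|\lesssim\psi_{k,j}$ for $j\leq5$, and set
\[
\mathcal B(u,u')(t)=-\int_0^t\partial_xG(t-s)*b(u,u')(s)\,ds.
\]
Let $\ell=G\star(\alpha\mu)+G'\star(\alpha'\mu)$ with $|\alpha|+|\alpha'|\lesssim1$. If $\|\mu\|$ is small enough, independently of $T$, then every bounded solution of $z=\ell+\mathcal B(z,z)$ on $\R\times[0,T]$ satisfies
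\[
|\partial_x^jz|\lesssim\psi_{k,j}\star\mu\qquad(0\leq j\leq4).
\]
\end{lem}

\begin{proof}
Call $u$ an \textit{atom} at the space-time point $\mathsf p$ if $|\partial_x^ju|\leq\psi_{k,j}(\cdot-\mathsf p)$ for $j\leq4$. We claim that, for any two atoms $u$ and $u'$, the function $\mathcal B(u,u')$ is a fixed constant $K$ times an atom at the later of their two points.

To see this, translate the later point to the origin. For $t\geq0$, the $j$-th derivative of the other atom is bounded by $(t+1)^{-(j+1)/2}$. Hence $|\partial_x^jb(u,u')|\lesssim\psi_{k,j+1}$. In $\partial_x^j\mathcal B(u,u')$, we put the $j$ derivatives on $G$ when $s<t/2$ and on $b(u,u')$ when $s>t/2$. By~\eqref{eq:semigroup},
\[
|\partial_x^j\mathcal B(u,u')|\lesssim\psi_{k,j}\int_0^t(t-s+1)^{-1/2}(s+1)^{-1/2}\,ds\lesssim\psi_{k,j}.
\]
This proves the claim.

Say that a function has \textit{size} $a$ if it equals $a\int u_{\mathsf p}\,d\mu(\mathsf p)$, where $u_{\mathsf p}$ is a measurable family of atoms at $\mathsf p$. Suppose that $u$ and $u'$ have sizes $a$ and $a'$. Write $\mathcal B(u,u')$ as a double integral, and integrate first over the earlier of the two points. By the claim, $\mathcal B(u,u')$ has size $2K\|\mu\|aa'$.

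Define $z^{(1)}=\ell$ and $z^{(r)}=\sum_{j=1}^{r-1}\mathcal B(z^{(j)},z^{(r-j)})$. The function $\ell$ has size $a\lesssim1$. The number of $r$-linear terms in $z^{(r)}$ is a Catalan number, at most $4^{r-1}$. So $z^{(r)}$ has size $a(8Ka\|\mu\|)^{r-1}$. For small $\|\mu\|$, the series $\sum_rz^{(r)}$ converges, solves the equation, and satisfies the asserted bounds. It coincides with $z$ by Gronwall's inequality in $L^\infty(\R)$.
\end{proof}

\end{document}
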